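\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Mn}{\mathsf{M}_n}
\newcommand{\kk}{\mathit{KK}}
\newcommand{\kkE}{\mathit{KK}_{\mathcal{E}}}
\newcommand{\ksix}{K_{\mathrm{six}}}
\newcommand{\tk}{\underline{K}}
\newcommand{\tksix}{\underline{K}_{\mathrm{six}}}
\newcommand{\ed}{\mathfrak{d}}
\newcommand{\et}{\mathfrak{t}}
\newcommand{\ez}{\mathfrak{z}}
\newcommand{\Inn}{\overline{\mathrm{Inn}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
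\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nonsplitting by way of a mapping cone]{Nonsplitting in ideal-related $\kk$-theory by way of a mapping cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KK-theory, UCT, mapping cone}
\subjclass[2020]{Primary: 46L35}

\begin{abstract}
Eilers, Restorff and Ruiz showed that Bonkat's universal coefficient sequence for $C^*$-algebras with one specified ideal need not split, and that the map from ideal-related $\kk$-theory to morphisms of six term sequences in total $K$-theory need be neither injective nor surjective. We derive all three facts from the ordinary $K$-theory sequence of a mapping cone, without computing any ideal-related $\kk$-group and without applying any universal coefficient theorem. The same cone gives a short proof of their result on automorphisms.
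\end{abstract}

\maketitle

\section{Introduction}

Kirchberg's classification of non-simple, strongly purely infinite $C^*$-algebras (\cite{Kir}) is phrased in terms of ideal-related $\kk$-theory. When a single ideal is specified, the objects are extensions $e\colon A_0\hookrightarrow A_1\twoheadrightarrow A_2$ and the theory is denoted by $\kkE$. Bonkat related it to the six term exact sequence $\ksix(e)$, viewed in the category $\mathcal Z_6$ of cyclic six term chain complexes.

\begin{theorem}[{Bonkat's UCT, \cite[Satz 7.5.3, Satz 7.7.1, Proposition 7.7.2]{Bon}}]\label{thm:uct}
For extensions $e$ and $e'$ of separable, nuclear $C^*$-algebras in the bootstrap category $\mathcal N$, there is a natural short exact sequence
\[
\Ext^1_{\mathcal Z_6}(\ksix(e),\ksix(Se'))\hookrightarrow\kkE(e,e')
\overset{\gamma}{\twoheadrightarrow}\Hom_{\mathcal Z_6}(\ksix(e),\ksix(e')),
\]
and a class $x$ is invertible precisely when $\gamma(x)$ is.
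\end{theorem}

Experience with ordinary $\kk$-theory suggests two improvements. The UCT of Rosenberg and Schochet (\cite{RS}) splits, so one might expect Bonkat's to split as well. And the Universal Multicoefficient Theorem of Dadarlat and Loring (\cite{DL}) suggests collecting the six term sequences with all coefficients into an invariant $\tksix(e)$, in the hope that the natural map
\[
\Gamma\colon\kkE(e,e')\longrightarrow\Hom_\Lambda(\tksix(e),\tksix(e'))
\]
is bijective when $\ksix(e)$ is finitely generated. For essential extensions of stable Kirchberg algebras in $\mathcal N$, one would then expect an exact sequence
\begin{equation}\label{eq:aut}
\{1\}\to\Inn(e)\to\Aut(e)\to\Aut_\Lambda(\tksix(e))\to\{1\}.
\end{equation}

Eilers, Restorff and Ruiz proved in \cite{ERR} that all of this fails. Their proof, the only one known to us, computes two $\kkE$-groups from Bonkat's exact sequences. It then uses the theorems of Rosenberg--Schochet and Dadarlat--Loring to rule out injectivity of $\Gamma$, and determines an entire $\Hom_\Lambda$-group to rule out surjectivity. To treat \eqref{eq:aut}, it studies the action of automorphisms on further $\kkE$-groups.

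We reprove these results (Propositions~\ref{prop:main} and~\ref{prop:aut}) without any of these steps. Our tool is the $K_1$-group $F(e)$ of the mapping cone of the diagonal map $A_0\to\Mn\otimes A_1$. Its exact sequence gives one lifting lemma, from which the nonsplitting and both failures of $\Gamma$ are read off. The elements that witness the failures are induced by explicit $*$-homomorphisms. The only fact about $\kkE$ needed for this is its universal property, which is already used in \cite{ERR} to define $\Gamma$. Moreover, since $F(e)$ is an ordinary $K$-group, it is immediate that approximately inner automorphisms act trivially on it.

The group $F(e)$ is modelled on the group $\kkE(\mathfrak e_{n,0},e)$ introduced in \cite{ERR}. For that group, the counterparts of \eqref{eq:cone} and \eqref{eq:rel} below are contained in \cite[Theorem~7.14]{ERRcoeff}; see \cite{ERRaut} for applications. We use neither those results nor any comparison of the two groups. Remark~\ref{rem:credit} records the origin of the examples.

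\section{Preliminaries}

All extensions consist of separable $C^*$-algebras. We write $\iota$ and $\pi$ for the two maps in $e\colon A_0\hookrightarrow A_1\twoheadrightarrow A_2$. Fix an integer $n\geq2$, put
\[
\II=\{f\in C_0((0,1],\Mn): f(1)\in\CC1\},
\]
and define $\varepsilon\colon\II\to\CC$ by $f(1)=\varepsilon(f)1$. This gives the extension
\[
\ed\colon\ S\Mn\hookrightarrow\II\overset{\varepsilon}{\twoheadrightarrow}\CC,
\]
called $\mathfrak e_{n,0}$ in \cite{ERR}. Recall that $K_0(\II)=0$ and $K_1(\II)=\Z_n$. Let $\eta\colon\CC\to\Mn$ be the unital map. The maps $f\mapsto f(t)$ form a homotopy from $0$ to $\eta\circ\varepsilon$, so
\begin{equation}\label{eq:null}
[\eta\circ\varepsilon]=0\ \text{ in }\kk(\II,\Mn),\qquad\text{that is,}\qquad n[\varepsilon]=0\ \text{ in }\kk(\II,\CC).
\end{equation}

As in \cite{DL,ERR}, we set $K_*(A;\Z_n)=\kk^*(\II,A)$. Total $K$-theory $\tk(A)$ consists of $K_*(A)$ and these groups for all $n\geq2$. An element of $\Hom_\Lambda(\tksix(e),\tksix(e'))$ is a triple of graded homomorphisms $\tk(A_i)\to\tk(A_i')$, $i=0,1,2$, which commute with the Bockstein operations, with $\iota_*$ and $\pi_*$, and with the boundary maps $\partial$. A class $x\in\kkE(e,e')$ has components $x_i\in\kk(A_i,A_i')$, and
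\[
\gamma(x)=(K_*(x_i))_{i=0}^2,\qquad\Gamma(x)=(\tk(x_i))_{i=0}^2 .
\]

\begin{theorem}[{Universal property, \cite[Theorem~3.7]{MN}, cf.\ \cite[Satz 3.5.9]{Bon}}]\label{thm:univ}
Every homotopy invariant, stable, split exact functor from the category of extensions to an additive category factors uniquely through an additive functor on the category with morphism groups $\kkE(e,e')$.
\end{theorem}

\begin{definition}
For an extension $e$, put
\[
D(e)=\{f\in C_0((0,1],\Mn\otimes A_1): f(1)\in1\otimes A_0\},\qquad F(e)=K_1(D(e)).
\]
Equivalently, $D(e)$ is the kernel of $\varepsilon\otimes\pi\colon\II\otimes A_1\to A_2$. Identifying $K_1(S\Mn\otimes A)$ with $K_0(A)$, we have natural maps
\begin{align*}
s&\colon K_0(A_1)\to F(e), &&\text{induced by } S\Mn\otimes A_1\subseteq D(e),\\
p_0&\colon F(e)\to K_1(A_0), &&\text{induced by } \varepsilon\otimes\id\colon D(e)\to A_0,\\
p_1&\colon F(e)\to K_1(\II\otimes A_1), &&\text{induced by } D(e)\subseteq\II\otimes A_1,\\
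p_2&\colon F(e)\to K_0(A_2), &&\text{induced by } \id\otimes\pi\colon D(e)\to S\Mn\otimes A_2.
\end{align*}
\end{definition}

Since $D(e)$ is the mapping cone of the map $a\mapsto1\otimes a$ from $A_0$ to $\Mn\otimes A_1$, the sequence
\begin{equation}\label{eq:cone}
K_0(A_0)\xrightarrow{n\iota_*}K_0(A_1)\xrightarrow{\ s\ }F(e)\xrightarrow{\ p_0\ }K_1(A_0)\xrightarrow{n\iota_*}K_1(A_1)
\end{equation}
is exact. We also have
\begin{equation}\label{eq:rel}
p_2s=\pi_*\qquad\text{and}\qquad\ker(p_1s)=nK_0(A_1).
\end{equation}
The first identity holds by definition. The second is \eqref{eq:cone} for the extension $A_1\hookrightarrow A_1\twoheadrightarrow0$, whose cone is $\II\otimes A_1$.

\begin{lemma}\label{lem:functor}
The functor $F$ extends to an additive functor on $\kkE$, and for $x\in\kkE(e,e')$ we have
\[
p_0F(x)=K_1(x_0)p_0,\quad p_1F(x)=K_1(\id_{\II}\otimes x_1)p_1,\quad p_2F(x)=K_0(x_2)p_2 .
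\]
\end{lemma}

\begin{proof}
The functor $D$ commutes with tensoring by $C[0,1]$ and by the compact operators $\mathcal K$. It preserves split exact sequences, by the $3\times3$ lemma applied to $S\Mn\otimes A_1\hookrightarrow D(e)\twoheadrightarrow A_0$. So $F$ is homotopy invariant, stable and split exact, as are the targets of the $p_i$. Apply Theorem~\ref{thm:univ} to $F$, and to each $p_i$ regarded as a functor into the additive category whose objects are homomorphisms of abelian groups and whose morphisms are commuting squares. This gives three commuting squares for $x$. By uniqueness, they are the ones stated.
\end{proof}

All the counterexamples come from the next lemma.

\begin{lemma}\label{lem:lift}
Suppose that $x\in\kkE(\ed,e)$ satisfies $K_1(x_0)=0$. Then there is $w\in K_0(A_1)$ with $\pi_*(w)=K_0(x_2)[1]$ such that
\begin{enumerate}[(a)]
\item if $nF(x)=0$, then $nw\in n\iota_*K_0(A_0)$;
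\item if $x_1=0$, then $w\in nK_0(A_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the extension $\ed$, the map $p_0$ is onto by \eqref{eq:cone}, because $nK_1(\II)=0$. The flip on $\II\otimes\II$ preserves $D(\ed)=\ker(\varepsilon\otimes\varepsilon)$ and interchanges $\varepsilon\otimes\id$ with $\id\otimes\varepsilon$, so $p_2$ is onto as well. Choose $u\in F(\ed)$ with $p_2(u)=[1]\in K_0(\CC)$.

By Lemma~\ref{lem:functor}, $p_0F(x)u=0$. Hence $F(x)u=s(w)$ for some $w\in K_0(A_1)$, and
\[
\pi_*(w)=p_2F(x)u=K_0(x_2)[1].
\]
If $nF(x)=0$, then $s(nw)=0$, and \eqref{eq:cone} gives (a). If $x_1=0$, then $p_1s(w)=p_1F(x)u=0$, and \eqref{eq:rel} gives (b).
\end{proof}

\section{Examples}

\begin{proposition}[{\cite{ERR}}]\label{prop:main}
There are extensions $\ed$, $\et$ and $\ez$ of separable, nuclear $C^*$-algebras in $\mathcal N$, all with finitely generated $K$-theory, such that
\begin{enumerate}[(1)]
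\item Bonkat's UCT for the pair $(\ed,\et)$ does not split;
\item $\Gamma\colon\kkE(\ed,\et)\to\Hom_\Lambda(\tksix(\ed),\tksix(\et))$ is not injective;
\item $\Gamma\colon\kkE(\ed,\ez)\to\Hom_\Lambda(\tksix(\ed),\tksix(\ez))$ is not surjective.
\end{enumerate}
\end{proposition}

We keep $\ed$ as above. The first example proves (1) and (2), and the second proves (3). Each algebra in these extensions is of type I, a Cuntz algebra, or an extension of a Cuntz algebra by $\mathcal K$. It is therefore nuclear and lies in $\mathcal N$.

\begin{example}\label{ex:t}
Let
\[
\et\colon\ \mathcal K\hookrightarrow\mathcal T_{n+1}\twoheadrightarrow\mathcal O_{n+1}
\]
be the Cuntz--Toeplitz extension, where $\mathcal T_{n+1}$ is the universal $C^*$-algebra generated by $n+1$ isometries with orthogonal ranges. By \cite{Cun}, the three $K_1$-groups vanish, $K_0(\mathcal T_{n+1})=\Z$, and $K_0(\mathcal O_{n+1})=\Z_n$ with generator $[1]$.

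As $K_1(\mathcal K)=0$, Lemma~\ref{lem:lift} applies to every $x\in\kkE(\ed,\et)$. If $nF(x)=0$, we may cancel $n$ in (a), since $K_0(\mathcal T_{n+1})$ is torsion free. Then $w\in\iota_*K_0(\mathcal K)$, and so $\pi_*(w)=0$. Thus
\begin{equation}\label{eq:order}
K_0(x_2)[1]\neq0\quad\Longrightarrow\quad nF(x)\neq0\quad\Longrightarrow\quad nx\neq0 .
\end{equation}

Now let $\psi\colon\ed\to\et$ be the morphism of extensions given by
\[
\psi_0=0,\qquad\psi_1(f)=\varepsilon(f)1,\qquad\psi_2(\lambda)=\lambda1 .
\]
We have $n[\psi_1]=0$ by \eqref{eq:null}, and $n[\psi_2]=0$ in $\kk(\CC,\mathcal O_{n+1})=\Z_n$. Hence $\Gamma(n[\psi])=0$. But $K_0(\psi_2)[1]\neq0$, so $n[\psi]\neq0$ by \eqref{eq:order}. This proves (2).

In particular $n\gamma([\psi])=0$. A splitting of $\gamma$ would therefore send $\gamma([\psi])$ to a class $x$ with $nx=0$ and $K_0(x_2)[1]=[1]\neq0$. This contradicts \eqref{eq:order} and proves (1).
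\end{example}

\begin{example}\label{ex:z}
Put $Z=\{f\in C([0,1],\Mn): f(1)\in\CC1\}$. Evaluation at $0$ gives an extension
\[
\ez\colon\ \II\hookrightarrow Z\twoheadrightarrow\Mn .
\]
Contracting the interval to the point $1$ shows that the unital map $\CC\to Z$ is a homotopy equivalence. So $K_0(Z)=\Z[1]$ and $K_1(Z)=0$.

We claim that
\[
\beta=(0,0,\tk(\eta))
\]
belongs to $\Hom_\Lambda(\tksix(\ed),\tksix(\ez))$. Its entries are induced by $*$-homomorphisms, so they commute with the Bockstein operations. The remaining conditions are $\tk(\eta)\tk(\varepsilon)=0$, which holds by \eqref{eq:null}, and $\partial\,\tk(\eta)=0$, which holds because $\eta$ lifts to the unital map $\CC\to Z$.

Suppose that $\beta=\Gamma(x)$. Then $K_1(x_0)=0$. Also $x_1=0$, since $x_1$ is the image of $[\id_{\II}]\in\kk(\II,\II)=K_0(\II;\Z_n)$ under $\tk(x_1)=0$. Lemma~\ref{lem:lift}(b) now yields $w=kn[1]\in K_0(Z)$, with $k\in\Z$, such that $\pi_*(w)=K_0(\eta)[1]$. This says that $kn[1]=[1]$ in $K_0(\Mn)\cong\Z$. Hence $kn=1$, which is impossible. This proves (3).
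\end{example}

\begin{remark}\label{rem:credit}
The $K$-theoretical patterns behind both examples are due to \cite{ERR}. The pair $(\ed,\et)$ has the same six term sequences as the pair $(\mathfrak e_{n,0},S\mathfrak e_{n,1})$ used there, and the cyclic group of order $n^2$ found there appears here as $F(\et)$. The sequences of $(\ed,\ez)$ are those of their second pair $(\mathfrak e_{n,1},\mathfrak e_{n,0})$, rotated by one step. The idea of testing a morphism with two zero components is borrowed from the study of Neeman's good morphisms of exact triangles (\cite{Nee,CF}).
\end{remark}

\section{Automorphisms of purely infinite extensions}

Let $\mathcal R$ be R\o rdam's class of essential extensions whose ideal and quotient are Kirchberg algebras in $\mathcal N$. An automorphism $\phi=(\phi_0,\phi_1,\phi_2)$ of $e$ lies in $\Inn(e)$ if $\phi_1$ is a pointwise limit of maps $\Ad v_k$, where the $v_k$ are unitary multipliers of $A_1$.

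\begin{proposition}[{\cite{ERR}}]\label{prop:aut}
For some stable $e\in\mathcal R$ with finitely generated $K$-theory, the sequence \eqref{eq:aut} is exact neither at $\Aut(e)$ nor at $\Aut_\Lambda(\tksix(e))$.
\end{proposition}

Following \cite{ERR}, we realize the direct sum of the examples within $\mathcal R$. For this we quote the same results as that paper, namely Theorem~\ref{thm:uct} and the following two theorems.
\begin{enumerate}[(i)]
\item Every cyclic six term exact sequence of countable abelian groups is isomorphic to $\ksix(e)$ for a stable $e\in\mathcal R$ (\cite[Proposition~5.4]{Ror}).
\item If $e\in\mathcal R$ is stable, then every invertible element of $\kkE(e,e)$ is the class of an automorphism of $e$ (\cite[Folgerung~4.3]{Kir}; see also \cite{Gab}).
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:aut}]
By (i) and Theorem~\ref{thm:uct}, there is a stable $e\in\mathcal R$ which is $\kkE$-equivalent to $\ed\oplus\et\oplus\ez$. Fix such an equivalence. Elements of $\kkE(e,e)$, and endomorphisms of $\tksix(e)$ and of $F(e)$, then become $3\times3$ matrices, and $\Gamma$ and $F$ act entrywise. Consider the invertible elements
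\[
\xi=\begin{pmatrix}1&0&0\\ n[\psi]&1&0\\ 0&0&1\end{pmatrix}\in\kkE(e,e),
\qquad
\theta=\begin{pmatrix}1&0&0\\ 0&1&0\\ \beta&0&1\end{pmatrix}\in\Aut_\Lambda(\tksix(e)).
\]
By Example~\ref{ex:z}, $\theta$ is not in the range of $\Gamma$, so no automorphism of $e$ induces it.

By (ii), $\xi$ is the class of an automorphism $\phi$. Example~\ref{ex:t} gives $\Gamma(n[\psi])=0$ and $F(n[\psi])\neq0$, so $\tksix(\phi)=\id$ while $F(\phi)\neq\id$. Suppose that $\phi_1=\lim_k\Ad v_k$ pointwise. The constant functions $1\otimes v_k$ are unitary multipliers of $D(e)$, and $D(\phi)=\lim_k\Ad(1\otimes v_k)$ pointwise. Approximately inner automorphisms act trivially on $K_1$, so $F(\phi)=\id$, a contradiction. Hence $\phi\notin\Inn(e)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bon} A.~Bonkat, \emph{Bivariante $K$-Theorie f\"ur Kategorien projektiver Systeme von $C^*$-Algebren}, Ph.D.\ thesis, Universit\"at M\"unster, 2002.

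\bibitem{CF} J.~D. Christensen and M.~Frankland, \emph{On good morphisms of exact triangles}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem{Cun} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. (2) \textbf{113} (1981), 181--197.

\bibitem{DL} M.~Dadarlat and T.~A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. \textbf{84} (1996), 355--377.

\bibitem{ERR} S.~Eilers, G.~Restorff and E.~Ruiz, \emph{Non-splitting in Kirchberg's ideal-related $\kk$-theory}, Canad. Math. Bull. \textbf{54} (2011), 68--81; arXiv:0801.0324.

\bibitem{ERRcoeff} S.~Eilers, G.~Restorff and E.~Ruiz, \emph{Ideal related $K$-theory with coefficients}, arXiv:1210.2737.

\bibitem{ERRaut} S.~Eilers, G.~Restorff and E.~Ruiz, \emph{Automorphisms of Cuntz-Krieger algebras}, arXiv:1309.1070.

\bibitem{Gab} J.~Gabe, \emph{Classification of $\mathcal O_\infty$-stable $C^*$-algebras}, arXiv:1910.06504.

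\bibitem{Kir} E.~Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, in: $C^*$-algebras (M\"unster, 1999), Springer, Berlin, 2000, 92--141.

\bibitem{MN} R.~Meyer and R.~Nest, \emph{$C^*$-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. \textbf{2} (2009), 215--252; arXiv:0712.1426.

\bibitem{Nee} A.~Neeman, \emph{Some new axioms for triangulated categories}, J. Algebra \textbf{139} (1991), 221--255.

\bibitem{Ror} M.~R\o rdam, \emph{Classification of extensions of certain $C^*$-algebras by their six term exact sequences in $K$-theory}, Math. Ann. \textbf{308} (1997), 93--117.

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. \textbf{55} (1987), 431--474.

\end{thebibliography}

\end{document}
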